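\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bigthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\qhs}{\mathbb Q\mathrm{HS}}
\newcommand{\h}[1]{\tilde h_{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Sell's theorem]
{A short proof of Sell's theorem on the topology of the
singularities $\{z^n=f(x,y)\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Sell determined the irreducible germs $f$ and the integers $n$
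for which a resolution graph of $\{z^n=f(x,y)\}$ satisfies the
semigroup and congruence conditions of Neumann and Wahl. We give a
short proof of her theorem. The two sets of conditions together ask
for certain Cartier divisors on a partial resolution. In suitable
coordinates, such a divisor is described by an integrality condition
at each edge of a tree and one linear equation at each node, and the
theorem follows from a few inequalities.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A normal complex surface singularity has a rational homology sphere
($\qhs$) as its link exactly when the exceptional divisor of a good
resolution is a tree of rational curves. W.~Neumann and J.~Wahl
\cite{NW} found combinatorial requirements on such a tree, the
\textit{semigroup and congruence conditions}, under which one can
write down explicit singularities with the given link. These are the
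\textit{splice quotients}. Among singularities with $\qhs$ link, they
include the weighted homogeneous ones \cite{N} and the rational and
minimally elliptic ones \cite{Ok}. There are, however, hypersurface
singularities whose graphs fail the conditions \cite{LMN}.

A natural test family is $X_{f,n}=\{z^n=f(x,y)\}$, with $f$ an
irreducible germ. If the link is an integral homology sphere, the
conditions always hold \cite{NW2}. E.~Sell \cite{Sell} settled the
general case in terms of the topological pairs $(p_k,a_k)$,
$1\le k\le s$, of $f$, which are recalled in section \ref{graph}. For
$s=1$ the graph is star-shaped and there is no obstruction. In the
statement, $(n,m)$ is a greatest common divisor.

\begin{bigthm}[Sell]
Suppose that $n\ge2$ and that $f$ is irreducible with $s\ge2$
topological pairs. In order that $(X_{f,n},0)$ have a $\qhs$ link and
a good resolution graph satisfying the semigroup and congruence
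conditions, it is necessary and sufficient that one of the following
hold:
\begin{itemize}
\item[(i)] $n$ is prime to $p_1,\dots,p_s$ and to
$a_1,\dots,a_{s-1}$, and $a_s/(n,a_s)$ belongs to the semigroup
generated by $p_1\cdots p_{s-1}$ and the numbers
$a_jp_{j+1}\cdots p_{s-1}$, $1\le j\le s-1$;
\item[(ii)] $s=2$, $p_2=2$, $n$ is even and prime to $a_2$, and $n/2$
is prime to $p_1$ and $a_1$.
\end{itemize}
\end{bigthm}

\begin{example}
The germ $f=(y^2-x^3)^2-4x^5y-x^7$ has $p_1=p_2=2$, $a_1=3$, and
$a_2=13$. The link is a $\qhs$ unless $12$ or $26$ divides $n$. The
Neumann--Wahl conditions hold exactly when none of $3$, $4$, $13$
divides $n$.
\end{example}

The only earlier proof that we know is Sell's. Building on work of
R.~Mendris and A.~N\'emethi \cite{MN}, it obtains the weights of the
splice diagram from recursions for determinants, and the action of
the discriminant group from continued fractions. It then analyzes the
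semigroup conditions and the congruence conditions in turn, with a
separate diagram when $n=p_s=2$.

We compute neither the splice diagram nor the discriminant group.
Instead we attach a rational \textit{slope} to a divisor at each edge
of the graph. The one computation needed is Lemma \ref{dictionary},
which expresses the Cartier property and the intersection numbers
through slopes. It treats both sets of conditions at once, and the
arithmetic that follows is the same for $n=p_s=2$ as in the other
cases.

Several ingredients are borrowed. Merging the two sets of conditions
into one is due to T.~Okuma \cite{Ok} and to Neumann and Wahl
\cite[\S13]{NW}. The partial resolution comes from Jung's method with
weighted blow-ups, as in \cite{AMO}. The shape of the graph and the
survival of its nodes in the minimal good resolution were established
in \cite{MN}. We include the short proofs of these facts, and assume
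only standard material on Newton's algorithm and toric surfaces. Our
coordinates on an edge are an algebraic form of the longitude and
meridian coordinates of \cite{EN}. The division into cases, the nodes
tested in Case (ii), and the monomials used in Case (i) are those of
\cite{Sell}, but no result of that paper is used.

Section \ref{conditions} restates the Neumann--Wahl conditions in
terms of divisors, and section \ref{graph} describes those divisors
for $X_{f,n}$. Section \ref{lower} treats the branches that point
away from the curve $z=0$. Section \ref{mainproof} treats the
branches that point toward it and completes the proof.

\section{The Neumann--Wahl conditions}\label{conditions}

We write $\N=\{0,1,2,\dots\}$. Let $\Gamma$ be the graph of a good
resolution. Assume that it is a tree of rational curves $E_v$ with at
least one \textit{node}, that is, a vertex of valency at least three.
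The \textit{branches} of $v$ are the components of $\Gamma-v$. Let
$E_v^*$ be the rational cycle with $E_v^*\cdot E_u=-\delta_{uv}$.

Each leaf $w$ of $\Gamma$ carries a variable $Z_w$. A monomial
$\prod Z_w^{\alpha_w}$ in the leaves lying in one branch of a node
$v$ is \textit{admissible} if $\sum\alpha_w\ell_{vw}=d_v$. Here the
splice diagram numbers $\ell_{vw}$ and $d_v$ are $\det(\Gamma)$ times
the coefficients of $E_v$ in $E_w^*$ and in $E_v^*$
\cite[\S12]{NW}. The \textit{semigroup conditions} ask for an
admissible monomial in every branch of every node. The
\textit{congruence conditions} ask that at each node these can be
chosen with a common character under the discriminant group. This
means that their cycles $\sum\alpha_wE_w^*$ differ by integral
cycles.

For each leaf $w$, fix an \textit{end-curve} $L_w$: a disc that meets
$E_w$ transversally at one point and meets no other $E_u$.

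\begin{definition}
A \textit{monomial divisor} for a branch $C$ of a node $v$ is a
divisor $F=D+\sum\alpha_wL_w$ such that
\[
F\cdot E_v=1,\qquad F\cdot E_u=0\quad(u\ne v).
\]
Here $D$ is an integral cycle supported on $C$, the sum is over the
leaves of $\Gamma$ in $C$, and $\alpha_w\in\N$. We say that (M)
\textit{holds at} $v$ if every branch of $v$ has a monomial divisor.
\end{definition}

\begin{proposition}[\cite{Ok}, \cite{NW}]\label{monomial}
The semigroup and congruence conditions hold if and only if
\textup{(M)} holds at every node. In a monomial divisor for $C$, every
$E_u$ with $u\in C$ has a positive coefficient.
\end{proposition}

\begin{proof}
The equations for $F$ say that $D=\sum\alpha_wE_w^*-E_v^*$. Define
$D$ by this formula for any monomial in the leaves in $C$. The
monomial is admissible if and only if $E_v$ does not occur in $D$. By
negative definiteness of the other branches, this happens if and only
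if $D$ is supported on $C$. Cycles on different branches have disjoint
supports, so their differences are integral exactly when each of them
is integral. This proves the first statement. The second holds because
$C$ is connected and negative definite, $D\ne0$, and
$D\cdot E_u\le0$ for $u\in C$.
\end{proof}

\begin{remark}\label{strings}
A branch containing no node always has a monomial divisor. Give the
curve next to $E_v$ the coefficient $1$, and solve the equations
$F\cdot E_u=0$ one after another. The end-curve receives the
determinant of the string, which is positive.
\end{remark}

The Main Theorem allows any good resolution, so we need to compare
different ones. The exchange step below is the one in
\cite[Lemma 3.5]{Ok}.

\begin{lemma}\label{blowup}
Let $\Gamma'$ arise from $\Gamma$ by blowing up a point of the
exceptional divisor.
\begin{itemize}
\item[(a)] If \textup{(M)} holds at a node of $\Gamma$, it holds at
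that node in $\Gamma'$.
\item[(b)] If \textup{(M)} holds at all nodes of $\Gamma'$, it holds
at all nodes of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_e$ be the new curve. Recall that a divisor $F$ with
$F\cdot E_e=0$ is a pull-back. Suppose first that the center is a
crossing point, or another point of a leaf curve $E_w$. In the latter
case, choose $L_w$ through the center and let $L_e$ be its strict
transform. Then the nodes and branches of the two graphs correspond,
and pull-back is a bijection on monomial divisors.

Otherwise $\{e\}$ is a new branch of a node $u$ of $\Gamma'$, with
monomial divisor $E_e+L_e$, and pull-back again gives (a). For (b),
let $v$ be a node of $\Gamma$, and let $F$ be a monomial divisor for a
branch $C\neq\{e\}$ of $v$ in $\Gamma'$. If $L_e$ has coefficient
$\alpha>0$ in $F$, then $u\in C$. So $u$ has a branch other than
$\{e\}$ that does not contain $v$; let $G$ be a monomial divisor for
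it. Replacing $F$ by $F+\alpha(G-E_e-L_e)$, we may assume that $L_e$
does not occur in $F$. Then $F$ is the pull-back of a monomial divisor
for $\Gamma$.
\end{proof}

\section{The resolution graph and its divisors}\label{graph}

Let $p_k,q_k$, $1\le k\le s$, be the Newton pairs of $f$ \cite{EN}.
Each pair is coprime, $p_k\ge2$, $q_k\ge1$, and $q_1>p_1$. Put
$a_0=p_0=p_{s+1}=0$ and $q_{s+1}=1$, and define
\[
a_k=q_k+a_{k-1}p_{k-1}p_k\qquad(1\le k\le s+1).
\]
The coprime pairs $p_k,a_k$, $1\le k\le s$, are the topological
pairs. With $P_k=p_{k+1}\cdots p_s$ and $P_s=1$, set
\begin{gather*}
d_k=(n,P_k),\qquad m_k=n/d_k\qquad(0\le k\le s),\\
h_k=(p_k,m_k),\qquad \h{k}=(a_k,m_k),\qquad H_k=h_k\h{k}
\qquad(1\le k\le s).
\end{gather*}
The numbers $d_k,h_k,\h{k}$ are those of \cite{MN}. Note that
$d_{k-1}=d_kh_k$ and $m_{k-1}=m_k/h_k$.

\subsection{Resolution graph}

Newton's algorithm resolves $f$ by $s$ weighted blow-ups (see
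\cite{EN}, \cite{AMO}). Let $V_0$ be a line transverse to $f=0$, and
let $V_k$ be the $k$th exceptional curve. After $k$ blow-ups, the
strict transform of $f=0$ meets $V_k$ at one smooth point of the
surface. There are coordinates $t_k,\eta_k$ at that point with
$V_k=\{t_k=0\}$ and, up to a unit,
\[
f=t_k^{a_kp_kP_k}\bigl((\eta_k^{p_{k+1}}-t_k^{q_{k+1}})^{P_{k+1}}
+\cdots\bigr)\quad(k<s),\qquad f=t_s^{a_sp_s}\eta_s.
\]
The dots are terms of higher weight, where $t_k,\eta_k$ have weights
$p_{k+1},q_{k+1}$. These are the weights of the next blow-up. For
$k<s$ let $L_{k+1}$ be the strict transform of $\{\eta_k=0\}$, and let
$V_{s+1}=\{\eta_s=0\}$. On the final surface $W$, these curves meet as
follows:
\[
\begin{array}{ccccccccccc}
V_0&-&V_1&-&V_2&-&\cdots&-&V_s&-&V_{s+1}\\
&&|&&|&&&&|&&\\
&&L_1&&L_2&&&&L_s&&
\end{array}
\]
At each crossing point, $W$ is a toric germ whose boundary consists of
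the two curves. Put
$\chi_k(b,\sigma)=t_k^{\,b+a_kp_k\sigma}\eta_k^{\,\sigma}$ for
$b,\sigma\in\Z$. The two vertices of each Newton polygon give the
following description.
\begin{itemize}
\item At $V_k\cap V_{k+1}$, $0\le k\le s$, the characters are the
$\chi_k(b,\sigma)$. Their orders are $b+a_kp_k\sigma$ on $V_k$ and
$p_{k+1}b+a_{k+1}\sigma$ on $V_{k+1}$. Up to a unit,
$f=\chi_k(0,P_k)$.
\item At $V_k\cap L_k$, $1\le k\le s$, the characters are the
$\chi_{k-1}(\beta,\alpha)$. Their orders are $p_k\beta+a_k\alpha$ on
$V_k$ and $\alpha$ on $L_k$. Up to a unit, $f=\chi_{k-1}(a_kP_k,0)$.
\end{itemize}

Let $\pi:\overline Y\to W$ be the normalization of the cyclic cover
$z^n=f$. It is smooth except over the crossing points. Suppose that at
a crossing point the character of $f$ is $\ell\mu$, with $\mu$
primitive in the character lattice $M$. The unit has an $n$th root,
so there are $(n,\ell)$ points above it, and each is a toric germ with
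character lattice $M+\Z\frac{\ell}{n}\mu$. Thus we have
\begin{equation}\label{lattices}
\begin{array}{lll}
\text{over }V_k\cap V_{k+1}:& d_k\text{ points,}&
\text{with lattice }\Z\times\frac1{m_k}\Z;\\[4pt]
\text{over }V_k\cap L_k:& d_k\h{k}\text{ points,}&
\text{with lattice }\frac{\h{k}}{m_k}\Z\times\Z.
\end{array}
\end{equation}
Call the components of $\pi^{-1}(V_k)$ the curves of \textit{level}
$k$, and the components of the $\pi^{-1}(L_k)$ the \textit{side
curves}. Let $T$ be the dual graph of all these curves. The compact
ones are those of levels $1,\dots,s$, and the others are discs.

\begin{proposition}[\cite{MN}]\label{shape}
For $1\le k\le s$ there are $d_k$ curves of level $k$. Each has degree
$H_k$ over $V_k$, and meets $h_k$ curves of level $k-1$, $\h{k}$ side
curves, and one curve of level $k+1$. The graph $T$ is a tree. The
link is a $\qhs$ if and only if, for every $k$, $h_k=1$ or $\h{k}=1$.
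\end{proposition}

\begin{proof}
The three crossing points on $V_k\cong\mathbb P^1$ have $d_kh_k$,
$d_k\h{k}$, and $d_k$ preimages. All other points have
$(n,a_kp_kP_k)=d_kH_k$. The monodromy of this cyclic cover is
generated by the three local monodromies, so the number of components
is the greatest common divisor $d_k$ of the first three numbers. The
covering group permutes the components transitively, which gives the
counts. Each curve of level at most $s$ has a single edge to the next
level, so $T$ is a tree. By the Riemann--Hurwitz formula, a curve of
level $k$ has genus $(h_k-1)(\h{k}-1)/2$. Resolving the toric points
only inserts strings of rational curves.
\end{proof}

\subsection{Divisors}

Let $F$ be a $\Q$-divisor supported on the curves of $T$. Write $c(A)$
for the coefficient of $A$ in $F$, divided by the ramification index
of $\pi$ along $A$. For an edge joining $A$ of level $k$ to $B$ of
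level $k+1$, define its \textit{coordinates} $(b,\sigma)$ by
\begin{equation}\label{coords}
c(A)=b+a_kp_k\sigma,\qquad c(B)=p_{k+1}b+a_{k+1}\sigma.
\end{equation}
We call $\sigma$ the \textit{slope} of the edge. Eliminating $b$ gives
\begin{equation}\label{slope}
c(B)=p_{k+1}c(A)+q_{k+1}\sigma.
\end{equation}
At a compact curve of level $k$, let $\sigma^+$ be the slope of the
edge to level $k+1$, let $\sigma^-$ be the average slope of the edges
to level $k-1$, and let $\bar\alpha$ be the average of $c$ over the
adjacent side curves.

\begin{lemma}\label{dictionary}
\textup{(a)} $F$ is Cartier if and only if
\[
b\in\Z,\qquad \sigma\in\tfrac1{m_k}\Z
\]
on every edge from level $k$ to level $k+1$, and
\[
c(L)\in\Z,\qquad c(A)-a_kc(L)\in\tfrac{p_k\h{k}}{m_k}\Z
\]
whenever a side curve $L$ meets a curve $A$ of level $k$.

\textup{(b)} If $A$ is a compact curve of level $k$, then
\[
F\cdot A=\frac{H_k}{p_k}\,(p_k\sigma^++\bar\alpha-\sigma^-).
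\]
\end{lemma}

\begin{proof}
A boundary divisor on a toric germ is Cartier exactly when it is the
divisor of a character. So (a) restates (\ref{lattices}).

Both sides of (b) are linear in the coefficients of $A$ and its
neighbors. Both are invariant under the stabilizer of $A$ in the
covering group, and this stabilizer is transitive on each of the three
kinds of neighbors. After averaging, we may assume that $F=\pi^*G$
near $A$, with $G$ supported on $V_{k-1}$, $V_k$, $V_{k+1}$, $L_k$. By
the projection formula, we must show that
$G\cdot V_k=\sigma^++(\bar\alpha-\sigma^-)/p_k$. It suffices to check
this on the following four linearly independent divisors near $V_k$:
\[
\begin{array}{c|ccc|c}
G&\sigma^-&\bar\alpha&\sigma^+&G\cdot V_k\\ \hline
\dv t_{k-1}&0&0&0&0\\
\dv \eta_{k-1}&1&1&0&0\\
\dv f&p_kP_k&0&P_k&0\\
q_{k+1}V_{k+1}&0&0&1&1
\end{array}
\]
The first three are principal. The last is cut out at
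$V_k\cap V_{k+1}$ by $\eta_k$, which restricts to a local coordinate
on $V_k$.
\end{proof}

We say that $F$ is \textit{balanced} at $A$ if $F\cdot A=0$, that is,
if
\begin{equation}\label{balance}
\sigma^-=\bar\alpha+p_k\sigma^+.
\end{equation}

\subsection{Condition (M) on the tree $T$}

Assume now that the link is a $\qhs$ and that $s\ge2$. Let $Y_0$ be
the minimal resolution of $\overline Y$. Blow up each point of $Y_0$
where a noncompact curve of $T$ still meets a compact curve of $T$.
The result $Y$ is a good resolution of $X_{f,n}$. Its nodes are the
compact curves of $T$, and the noncompact curves serve as its
end-curves.

On a toric resolution of a toric germ, the integral boundary divisors
having intersection number $0$ with all inserted curves are the
divisors of characters. Hence the monomial divisors on $Y$ for a
branch $C$ of a node $A$ are the pull-backs of the following divisors
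on $\overline Y$, which we call by the same name:
\begin{quote}
Cartier divisors $F$ supported on the branch $C$ of $T$, with
$F\cdot A=1$, that are balanced at the compact curves of $C$ and have
$c\ge0$ on its noncompact curves.
\end{quote}
By Proposition \ref{monomial}, such a divisor has $c>0$ on the compact
curves of $C$.

\begin{lemma}\label{reduction}
If \textup{(M)} holds at all compact curves of $T$, then the graph of
$Y$ satisfies the semigroup and congruence conditions. Conversely, if
some good resolution graph satisfies them, then \textup{(M)} holds at
all curves of levels $1,\dots,s-1$, and also at level $s$ when
$h_s=1$.
\end{lemma}

\begin{proof}
The first statement is Proposition \ref{monomial}. For the second,
Lemma \ref{blowup} lets us pass down to the minimal good resolution
and then up to $Y$. So we need only see that the listed curves are
nodes of the minimal good resolution.

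A noncompact curve whose crossing point is smooth is Cartier. By Lemma
\ref{dictionary}(a), this forces $p_k\mid m_k$ for a side curve at
level $k$, $a_1\mid m_0$ for a curve of level $0$, and $n\mid a_sp_s$
for the curve of level $s+1$. The crossing point is therefore singular
if, respectively, $h_k=1$, $\h{1}=1$, or $H_s=1$. So in the graph of
$Y_0$, a curve of level $k$ has
\begin{itemize}
\item $\h{k}$ branches toward side curves, if $h_k=1$;
\item $h_k$ branches toward level $k-1$, if $k>1$ or $\h{1}=1$;
\item one branch toward level $k+1$, if $k<s$ or $H_s=1$.
\end{itemize}
Since $h_k=1$ or $\h{k}=1$, each listed curve is a node of $Y_0$. The
inserted curves have self-intersection at most $-2$, so $Y_0$ is the
minimal good resolution if the curve of level $s$ is also a node. If
it is not, then $h_s=2$ and it lies on a string joining two nodes. All
further contractions then take place inside that string, and the nodes
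survive.
\end{proof}

\section{The conditions on the lower branches}\label{lower}

At a compact curve of level $k$, we call the branches that begin at
level $k-1$ \textit{lower}, and the one that begins at level $k+1$
\textit{upper}. Define semigroups
\[
S_0=\N,\qquad S_k=p_kS_{k-1}+a_k\N.
\]
The semigroup in the Main Theorem is $S_{s-1}$. The following is
classical (cf.\ \cite{Z}).

\begin{lemma}\label{large}
For $0\le k<s$, every integer $b\ge a_kp_k$ lies in $S_k$. In
particular, $a_{k+1}\in S_k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k>0$, choose $0\le\alpha<p_k$ such that
$b'=(b-a_k\alpha)/p_k$ is an integer. Then
$b'\ge a_k/p_k>a_{k-1}p_{k-1}$, so $b'\in S_{k-1}$ by induction.
\end{proof}

\begin{lemma}\label{extend}
Let $0\le k<s$, and suppose that $H_j=1$ for $1\le j\le k$. Let $C$ be
a lower branch of a curve of level $k+1$, attached by the edge $e$.
Prescribe coordinates $(b,\sigma)\in\Z\times\frac1{m_k}\Z$ on $e$.
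Then $b\in S_k$ if and only if $c$ extends from the two ends of $e$
over $C$ so as to be Cartier at the edges of $C$, balanced at its
compact curves, and nonnegative on its noncompact curves.
\end{lemma}

\begin{proof}
Let $A$ be the end of $e$ in $C$. If $k=0$, then $C=\{A\}$ and
$c(A)=b$, so the claim is clear. If $k>0$, then $A$ has one side
curve, with value $\alpha$ say, and one edge to level $k-1$, with
coordinates $(b',\sigma')$. We must satisfy (\ref{balance}) at $A$,
and the two expressions $b+a_kp_k\sigma$ and $p_kb'+a_k\sigma'$ for
$c(A)$ must agree. These two equations amount to
\[
\sigma'=\alpha+p_k\sigma,\qquad b=p_kb'+a_k\alpha.
\]
If an extension exists, then $\alpha\in\N$, and $b'\in S_{k-1}$ by
induction, so $b\in S_k$. Conversely, given $b\in S_k$, choose such
$\alpha$ and $b'$, and define $\sigma'$ by the first equation. Then
$\sigma'\in\frac1{m_k}\Z=\frac1{m_{k-1}}\Z$, and
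$c(A)-a_k\alpha=p_k(b'+a_k\sigma)\in\frac{p_k}{m_k}\Z$. So the Cartier
conditions hold at both edges, and induction completes the extension.
\end{proof}

\begin{corollary}\label{lowercor}
Let $1\le k\le s$, and suppose that $H_j=1$ for $1\le j<k$. A lower
branch of a curve $B$ of level $k$ has a monomial divisor if and only
if $a_k/\h{k}\in S_{k-1}$. This is always so when $\h{k}=1$.
\end{corollary}

\begin{proof}
Let $F$ be supported on the branch, with coordinates $(b,\sigma)$ on
the attaching edge. Then $p_kb+a_k\sigma=c(B)=0$, and
$F\cdot B=-\h{k}\sigma/p_k$ by Lemma \ref{dictionary}(b). So
$F\cdot B=1$ means that $b=a_k/\h{k}$ and $\sigma=-p_k/\h{k}$. Since
$\h{k}$ is prime to $h_k$, it divides $m_k/h_k=m_{k-1}$. Now apply
Lemmas \ref{extend} and \ref{large}.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

In the present notation, the two alternatives read:
\begin{itemize}
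\item[(i)] $h_s=1$, $H_1=\dots=H_{s-1}=1$, and
$a_s/\h{s}\in S_{s-1}$;
\item[(ii)] $s=2$, $p_2=h_2=2$, and $\h{2}=H_1=1$.
\end{itemize}
Each implies that the link is a $\qhs$, so we may assume this
throughout and use Lemma \ref{reduction}. Branches consisting of a
single noncompact curve of $T$ are covered by Remark \ref{strings},
and lower branches will be covered by Corollary \ref{lowercor}. It
remains to study the upper branches at levels $1,\dots,s-1$.

Let $R$ be the unique curve of level $s$. Let $F$ be a monomial
divisor for the upper branch of a curve $A$ of level $k$, $1\le k<s$,
and let $B$ be the neighbor of $A$ of level $k+1$. By Lemma
\ref{dictionary}(b) and (\ref{slope}),
\begin{equation}\label{start}
\text{the edge $AB$ has slope }1/H_k,\qquad c(B)=q_{k+1}/H_k.
\end{equation}
By (\ref{slope}), the slope $\sigma^+$ at $R$ is the value of $c$ on
the noncompact curve of level $s+1$. Together with (\ref{balance}),
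this gives
\begin{equation}\label{top}
\sigma^+\ge0\quad\text{and}\quad\sigma^-\ge0\quad\text{at }R.
\end{equation}
We also need two consequences of the Cartier conditions.

\begin{lemma}\label{divisible}
Let $F$ be a Cartier divisor supported on $T$.
\begin{itemize}
\item[(a)] Let $B$ be a compact curve of level $j$, with $h_j=1$. If
$c(B)=q_j/H$ for a positive integer $H$, then $c(L)$ is a nonzero
integer for every side curve $L$ meeting $B$.
\item[(b)] If $\h{s}=1$, then the slopes of any two edges from level
$s-1$ to $R$ differ by an integer multiple of $p_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $c(L)=0$, then $q_j/H\in\frac{p_j}{m_j}\Z$, so $p_j$ divides
$q_jm_j$. But $p_j\ge2$ is prime to both factors.

(b) The difference of the slopes is $i/n$ for some integer $i$.
Comparing the two expressions (\ref{coords}) for $c(R)$ gives
$a_si/n\in p_s\Z$. As $a_s$ is prime to $np_s$, it follows that $np_s$
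divides $i$.
\end{proof}

\subsection{Case (i): $h_s=1$}

\begin{proposition}\label{casei}
If $h_s=1$, then some good resolution graph satisfies the semigroup
and congruence conditions exactly when \textup{(i)} holds.
\end{proposition}

\begin{proof}
Assume that the conditions hold. Suppose that $H_k>1$ for some $k<s$,
and take the largest such $k$. Then $h_j=1$ for all $j>k$, so there is
one curve at each level $j\ge k$. Take a monomial divisor for the
upper branch at level $k$, and let $\sigma_j$ be its slope from level
$j$ to level $j+1$. By (\ref{balance}),
\[
\sigma_{j-1}=\bar\alpha_j+p_j\sigma_j\qquad(k<j\le s),
\]
where $\bar\alpha_j\ge0$. Since $\sigma_s\ge0$ by (\ref{top}), all the
$\sigma_j$ are nonnegative. By (\ref{start}) and Lemma
\ref{divisible}(a), $\bar\alpha_{k+1}\ge1$. Hence
$1/H_k=\sigma_k\ge1$, a contradiction. Thus $H_k=1$ for all $k<s$, and
Corollary \ref{lowercor} at $R$ gives $a_s/\h{s}\in S_{s-1}$.

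Conversely, assume (i). All lower branches have monomial divisors by
Corollary \ref{lowercor}. For $1\le k<s$, let $G$ be the total
transform on $W$ of $\{\eta_k=0\}$. It is an effective Cartier divisor
supported on $L_{k+1},V_{k+1},\dots,V_s$, with $G\cdot V_k=1$ and
$G\cdot V_j=0$ for $k<j\le s$. Since $H_k=1$, the projection formula
shows that $\pi^*G$ is a monomial divisor for the upper branch at
level $k$.
\end{proof}

\subsection{Case (ii): $h_s>1$}

\begin{proposition}\label{caseii}
If $h_s>1$, then some good resolution graph satisfies the semigroup
and congruence conditions exactly when \textup{(ii)} holds.
\end{proposition}

\begin{proof}
Since the link is a $\qhs$, we have $\h{s}=1$. Assume first that the
conditions hold.

\smallskip
\textit{Step 1: $p_s=h_s=2$ and $H_{s-1}=1$.} Take a monomial divisor
for the upper branch of a curve $A$ of level $s-1$. The other $h_s-1$
curves $A'$ of that level lie in this branch, so $c(A')>0=c(A)$. By
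(\ref{slope}), each edge $A'R$ has smaller slope than $AR$. By Lemma
\ref{divisible}(b), the slope is smaller by at least $p_s$. Averaging
the slopes at $R$ and using (\ref{start}) and (\ref{top}), we get
\[
0\le\sigma^-\le\frac1{H_{s-1}}-(h_s-1)\,\frac{p_s}{h_s}.
\]
The numbers $H_{s-1}$, $h_s-1$, and $p_s/h_s$ are positive integers,
so all three equal $1$.

\smallskip
\textit{Step 2: $s=2$.} Suppose that $s\ge3$. By Step 1, there are two
curves $B,B'$ of level $s-1$. Each meets one side curve and one curve
of level $s-2$; call the latter curves $A,A'$. Take a monomial divisor
for the upper branch of $A$. Let $\alpha,\alpha'\in\N$ be its values
on the two side curves, put $H=H_{s-2}$, and name the slopes as
follows:
\[
A\xrightarrow{\ 1/H\ }B\xrightarrow{\ \tau\ }R
\xleftarrow{\ \tau'\ }B'\xleftarrow{\ \sigma'\ }A'.
\]
Write $p=p_{s-1}$ and $q=q_{s-1}$. By (\ref{balance}) at $B$ and $B'$,
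and by (\ref{top}),
\[
1/H=\alpha+p\tau,\qquad \sigma'=\alpha'+p\tau',\qquad
\tau+\tau'\ge0.
\]
Since $c(B)=q/H$, Lemma \ref{divisible}(a) gives $\alpha\ge1$. Hence
$\tau\le0\le\tau'$. By (\ref{slope}),
\begin{equation}\label{compare}
2c(B)+q_s\tau=c(R)=2c(B')+q_s\tau',
\end{equation}
so $c(B')\le c(B)\le q$. On the other hand $A'$ is compact, so
$c(A')>0$ and $c(B')=pc(A')+q\sigma'>q\sigma'$. Thus $\sigma'<1$,
which forces $\alpha'=0$ and $\tau'<1$.

Now $0\le\tau'-\tau\le2\tau'<2$, so $\tau'=\tau$ by Lemma
\ref{divisible}(b). Then (\ref{compare}) gives $c(B')=c(B)=q/H$, and
Lemma \ref{divisible}(a) gives $\alpha'\ne0$. This contradiction
completes the proof that (ii) holds.

\smallskip
Conversely, assume (ii). All lower branches have monomial divisors by
Corollary \ref{lowercor}. Let $A$ be either curve of level $1$, and
let $A'$ be the other. Put $c(R)=c(A')=q_2$. Put $c=0$ outside the
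upper branch of $A$ and on the two noncompact neighbors of $R$. The
edges $AR$ and $A'R$ and the edge from $R$ to level $3$ then have
coordinates
\[
(-a_1p_1,\,1),\qquad(q_2+a_1p_1,\,-1),\qquad(q_2,\,0).
\]
The Cartier conditions hold on these edges. They also hold at the side
curve of $R$, because $n$ is even and so $q_2\in\frac2n\Z$. At $R$ we
have $\sigma^-=\bar\alpha=\sigma^+=0$, so (\ref{balance}) holds. By
Lemma \ref{large}, $q_2+a_1p_1\in S_1$, so Lemma \ref{extend} extends
$c$ over the lower branch of $R$ that contains $A'$. The resulting
divisor $F$ has $F\cdot A=H_1=1$. It is therefore a monomial divisor
for the upper branch of $A$.
\end{proof}

Propositions \ref{casei} and \ref{caseii} together prove the Main
Theorem. By Lemma \ref{blowup}(b), the good resolution in its
statement can always be taken to be the minimal one.

\end{document}
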